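\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\begin{center}
{\Large Two-sided bounds on the influence of round-off errors in numerical simulations of the Lorenz equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract} {\em We prove that, on the Lorenz attractor, accumulated round-off error attains its worst-case size, up to a constant factor, for most exactly representable initial data. This holds at all sufficiently high precisions and for every one-step scheme that is accurate to working precision. No statistical model of rounding is assumed. It follows that $N$ decimal digits give a reliable simulation for a time asymptotic to $N\ln 10/\lambda$, and no longer, where $\lambda$ is the Lyapunov exponent. It also follows that verification by a second computation is sound for most initial data, and needs only a bounded number of extra digits. For transient chaos we obtain a power-law lower bound on the fraction of exact initial data for which any such scheme fails.}

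\section{Introduction}

Since the work of Poincar\'e \cite{Poincare} it has been known that a deterministic system can amplify small disturbances enormously. The standard example is the system of Lorenz \cite{Lorenz},
\begin{equation}\label{lorenz}
\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=xy-bz ,
\end{equation}
which we consider with $\sigma=10$, $b=8/3$ and $r>1$. For $r=28$ it has a chaotic attractor \cite{Tucker}. For somewhat smaller $r$ one observes chaotic transients that end at one of two stable fixed points \cite{KY}.

Liao \cite{Liao} proposed the ``Clean Numerical Simulation'' (CNS) for such problems. It combines a Taylor method of high order with multiple precision, and accepts the result for as long as it agrees with a second, more accurate run. Very long trajectories have been computed in this way \cite{LW,Hristov,QL2}. Qin and Liao \cite{QL} examined the role of round-off for $r=23$ and the exact initial condition $(5,5,10)$. In double precision their results changed with the computer and the number of processes, even at order 200. With 512 digits and high order the results agreed. They concluded from these experiments that round-off limits the reliability of all methods, and that more digits together with a second run restore it.

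Existing theory supports these conclusions only in part. Kehlet and Logg \cite{KL} proved a posteriori \emph{upper} bounds for the accumulated round-off error. Wang and Li \cite{WL}, following \cite{LZC,Liao}, derived the relation $T_c\approx N\ln 10/\lambda+\text{const}$ between the reliable time $T_c$ and the number of digits $N$. Their derivation treats rounding errors as independent random variables, drops nonlinear terms and assumes a constant amplification per step. Actual rounding to a grid has been studied by Lanford \cite{Lanford}, Vladimirov \cite{Vlad}, Guih\'eneuf \cite{Gui} and Guih\'eneuf and Monge \cite{GM}. They describe the merging of computed orbits and the equidistribution of errors. The error estimates there concern generic maps, one rounding rule, and a number of steps that stays fixed as the grid is refined. For the separate question of long-time statistics, see \cite{AC}.

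A positive Lyapunov exponent does not by itself make round-off harmful: the doubling map is computed exactly in binary arithmetic. Nor does agreement of two runs imply correctness, as Rump's example shows \cite{Rump}. Their difference gives only a lower bound for the larger of the two errors \cite{NM}. Could a fortunate program, then, make its rounding errors cancel? And when two runs agree, must they be right?

Here we answer both questions for most initial data. The new ingredient is a \emph{lower} bound on the error that holds for all rounding rules. The flow contracts volume, so many different machine numbers must be sent to the same computed state. From then on they share one numerical trajectory. Their true trajectories separate, and so the numerical trajectory can be accurate for at most one of them. As in \cite{Lanford,Gui}, we count on a scale at which the flow is almost linear.

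\section{Size of the accumulated round-off errors}

\subsection{Schemes and results}

Let $X$ be the vector field (\ref{lorenz}) and $\Phi_t$ its flow. Fix a step $h>0$ and put $f=\Phi_h$. Then
\begin{equation}\label{det}
\det Df^n=e^{-41nh/3}.
\end{equation}
The function $V=x^2+y^2+(z-r-10)^2$ satisfies $\dot V\le-2V+\frac{32}{15}(r+10)^2$. Hence the ball $D=\{\sqrt V\le1.05(r+10)\}$ is forward invariant and absorbing. Let $D^+$ be its closed 1-neighbourhood. Let $\Gamma\ge2$ bound $\|Df\|$, $\|(Df)^{-1}\|$ and the Lipschitz constant of $Df$ on $D^+$. The open ball of centre $\by$ and radius $\rho$ is denoted by $U(\by,\rho)$.

Fix a base $\beta\ge2$. The $N$-digit machine numbers are $0$ and $\pm m\beta^i$, where $m,i$ are integers and $\beta^{N-1}\le m<\beta^N$. Put $u=\beta^{-N}$. The gap above a positive machine number $t$ lies between $ut$ and $\beta ut$. Let $\F_N\subset\mathbb R^3$ be the set of \emph{machine points}, whose coordinates are machine numbers.

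Fix $\kappa\ge1$. An \emph{$N$-digit scheme} is any sequence of maps $\Psi_n:\F_N\to\F_N$ such that
\begin{equation}\label{scheme}
|\Psi_n(\bq)-f(\bq)|\le\kappa u\qquad(\bq\in\F_N\cap D^+).
\end{equation}
For $\bx\in\F_N$ put $\hat\bx_0=\bx$, $\hat\bx_{n+1}=\Psi_n(\hat\bx_n)$, and
\[
E_n(\bx)=|\hat\bx_n-f^n(\bx)|,\qquad G_n(\bx)=\|Df^n(\bx)\|.
\]
There is no error in the initial condition. Within a step a scheme may use any precision and any rounding rule. Each realization of stochastic rounding that satisfies (\ref{scheme}) is also a scheme.

The CNS fits this definition. Let $r\le28$ and $h\le0.01$, and consider the Taylor method of order $M$. Let the coefficients be found from the usual recurrence, with its sums taken in \emph{any} order, and let the polynomial be evaluated by Horner's rule. Coordinates in $D^+$ are less than 80 in modulus, so the recurrence is majorized by that of $\dot w=29w+w^2$, $w(0)=80$. This solution has radius of convergence $\frac1{29}\ln\frac{109}{80}>0.01$. So the moduli of the monomials in the $j$th Taylor term sum to $O(\vartheta^j)$ for some $\vartheta<1$. Each rounding contributes a factor $1+\epsilon$ with $|\epsilon|\le\beta u$. The number $\nu_j$ of such factors in a monomial of the $j$th coefficient satisfies $\nu_0=0$ and $\nu_{j+1}\le\max_i(\nu_i+\nu_{j-i})+j+5$, whence $\nu_j\le5j^2$. Horner's rule adds at most $3j+1$. For $M\le u^{-1/2}$ the local error is therefore $O(u\sum_j(j+1)^2\vartheta^j+\vartheta^M)$. Thus (\ref{scheme}) holds, with $\kappa$ independent of $N$, $M$ and the number of processes, whenever $\ln u/\ln\vartheta\le M\le u^{-1/2}$.

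Throughout, $Q\subset D$ is a closed box with nonempty interior that does not meet the coordinate planes. Constants, and the meaning of ``large $N$'', may depend on $r,h,\beta,\kappa,Q$ and the stated tolerances. They never depend on the scheme.

\begin{theorem}\label{main}
Let $r=28$, let $Q$ lie in the basin of the Lorenz attractor, and let $\lambda>0$ be the Lyapunov exponent of its physical measure. For every $\delta>0$ there is $C\ge1$ with the following property. Fix $0<\eta\le C^{-2}$. For large $N$ and every $N$-digit scheme, at least a fraction $1-\delta$ of the points $\bx\in\F_N\cap Q$ satisfy
\begin{equation}\label{two}
C^{-1}uG_n(\bx)\le E_n(\bx)\le C\,uG_n(\bx)\qquad(C\le n\le\tau),
\end{equation}
where $\tau<\infty$ is the first $n$ with $uG_n(\bx)\ge1/C$. For the same points, the critical time $T_c=h\min\{n:E_n(\bx)\ge\eta\}$ satisfies
\begin{equation}\label{Tc}
(1-\delta)\frac{N\ln\beta}{\lambda}\le T_c\le(1+\delta)\frac{N\ln\beta}{\lambda}.
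\end{equation}
\end{theorem}

Since $C$ does not depend on $N$, estimate (\ref{two}) follows the error from the size of the last digit up to a fixed macroscopic size.

The next theorem covers transient chaos. We say that $\by$ \emph{follows} $\bz$ if $|f^n(\by)-f^n(\bz)|\to0$ exponentially.

\begin{theorem}\label{transient}
Let $r>1$. Let $\Lambda$ be a compact hyperbolic invariant set without fixed points, with one-dimensional stable and unstable bundles. Suppose that the set $W^s$ of points following a point of $\Lambda$ meets the interior of $Q$, and let $d\in[2,3]$ be the Hausdorff dimension of the intersection. For every $\epsilon>0$ there is $\eta>0$ such that, for large $N$ and every $N$-digit scheme, at least a fraction $u^{3-d+\epsilon}$ of the points $\bx\in\F_N\cap Q$ have $\sup_nE_n(\bx)\ge\eta$.
\end{theorem}

The last theorem justifies the verification step of the CNS. Primes refer to a second scheme started from the same $\bx$, and $\Delta_n=|\hat\bx_n-\hat\bx_n'|$ is the observed discrepancy.

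\begin{theorem}\label{verify}
Let $r$ and $Q$ be as in Theorem \ref{main}. For every $\delta>0$ there are $\eta_0>0$, $k_0$ and $C'$ such that, for large $N$ and every $N$-digit scheme, at least a fraction $1-\delta$ of the points $\bx\in\F_N\cap Q$ have the following property. For every $(N+k)$-digit scheme with $k\ge k_0$, and every $n$ with $\max_{j\le n}\Delta_j\le\eta_0$,
\[
|E_n(\bx)-\Delta_n|\le E_n'(\bx)\le C'\beta^{-k}(\Delta_n+u).
\]
\end{theorem}

So the discrepancy measures the true error of the first run. The number of extra digits needed does not grow with $N$ or with the length of the simulation.

\subsection{Propagation of errors}

For $\by\in D$ write $\by_n=f^n(\by)$, $A_{k,n}=Df^{n-k}(\by_k)$, $G_n=G_n(\by)$, and
\[
p_k=\sup_{n\ge k}\frac{\|A_{k,n}\|}{G_n},\qquad a=\sum_{k\ge0}p_k,\qquad B_n=\sum_{k<n}p_{k+1}G_k^2 .
\]
The number $a\ge1$ measures the accumulation of local errors, and $B_n$ measures the nonlinear terms. Since $p_{k+1}\ge1/G_{k+1}\ge1/(\Gamma G_k)$, we have
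\begin{equation}\label{GB}
G_k\le\Gamma^2B_n\qquad(0\le k\le n,\ n\ge1).
\end{equation}
Call $(\bq_k)$ a \emph{$\rho$-orbit} if $|\bq_0-\by|\le\rho$ and the local error $e_{k+1}=\bq_{k+1}-f(\bq_k)$ has norm at most $\rho$ whenever $\bq_k\in D^+$. We begin with an estimate of Gronwall type.

\begin{lemma}\label{lin}
Let $a<\infty$, $n\ge1$ and $\theta=2a\Gamma^2\rho B_n\le\frac12$. For two $\rho$-orbits put $d_k=\bq_k-\bq_k'$, $g_0=d_0$, $g_k=e_k-e_k'$ for $k\ge1$, and $g=\max_{k\le n}|g_k|$. Then, for $k\le n$, both orbits lie in $D^+$ and
\begin{equation}\label{linest}
|d_k|\le2agG_k,\qquad\Big|d_k-\sum_{j=0}^kA_{j,k}g_j\Big|\le2a\theta gG_k .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $k$, for all pairs at once. The case $k=0$ is clear. For $j<k$, the hypothesis applied with $\bq_j'=\by_j$ puts every $\rho$-orbit within $2a\rho G_j$ of $\by_j$. By (\ref{GB}) this distance is at most $\frac12$. Therefore
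\[
|d_{j+1}-Df(\by_j)d_j-g_{j+1}|\le\Gamma\cdot2a\rho G_j\cdot2agG_j .
\]
Transport these remainders by $A_{j+1,k}$, whose norm is at most $p_{j+1}G_k$, and add. This gives the second inequality. The first follows, since $\sum_j\|A_{j,k}\|\le aG_k$ and $\theta\le\frac12$.
\end{proof}

Call $\by$ \emph{unstable} if $a<\infty$ and $|A_{0,n}w|=o(G_n)$ for all $w$ in some plane $\Pi(\by)$. Then $G_n\to\infty$, because $p_n\ge1/G_n$. If $\ell$ is a linear form of norm one that vanishes on $\Pi(\by)$, then
\begin{equation}\label{ell}
|A_{0,n}w|/G_n\to|\ell(w)|\quad\text{uniformly for bounded }w .
\end{equation}
Put $\chi(x,y,z)=xyz$. Call an unstable point $\by$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $\Pi(\by)$ contains no nonzero integer vector;
\item[(A2)] $\limsup_n|\chi(\by_n)|>0$.
\end{itemize}
The second condition is needed because machine points are very dense near the coordinate planes.

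\subsection{Merging of numerical trajectories}

\begin{proposition}\label{local}
Let $\by\in Q$ be admissible and $\delta>0$. For every sufficiently large $L$ there are $C_1$ and $N_0$ such that the following holds for $N\ge N_0$ and every $N$-digit scheme. Let $I$ be the set of $n$ with $uB_n(\by)\le1/C_1$.
\begin{itemize}
\item[(a)] For all $\bx\in\F_N\cap U(\by,Lu)$ and $n\in I$,
\[
\tfrac12G_n(\by)\le G_n(\bx)\le2G_n(\by),\qquad E_n(\bx)\le C_1uG_n(\by).
\]
Any $(N+k)$-digit scheme with $k\ge0$ has $E'_n(\bx)\le C_1\beta^{-k}uG_n(\by)$.
\item[(b)] At least a fraction $1-\delta$ of these $\bx$ satisfy $E_n(\bx)\ge uG_n(\by)/C_1$ for all $n\in I$ with $n\ge C_1$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $L\ge\kappa$ and $\rho=Lu$. Exact and computed orbits starting in $U(\by,Lu)$ are $\rho$-orbits. On $I$ we have $\theta\le2a\Gamma^2L/C_1$, which is as small as we wish if $C_1$ is large. Lemma \ref{lin}, applied to the exact orbits of $\bx$ and $\bx+w$ with $w\to0$, gives $\|Df^n(\bx)-A_{0,n}\|\le2a\theta G_n$. Applied to the computed and exact orbits of $\bx$, it gives the error bounds. This proves (a).

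For (b), let $e_k$ be the local errors of the computed orbit of $\bx$, and put
\[
\xi_j(\bx)=\sum_{k=1}^jA_{0,k}^{-1}e_k,\qquad K_j=\kappa\sum_{k=1}^j\Gamma^k .
\]
Then $|\xi_j|\le K_ju$. For fixed $j$ and $L$, Lemma \ref{lin} gives
\begin{equation}\label{back}
A_{0,j}^{-1}(\hat\bx_j-\by_j)=\bx-\by+\xi_j(\bx)+O(u^2),
\end{equation}
uniformly in $\bx$ and in the scheme.

\emph{Step 1: most trajectories merge.} For large $L$, and then large $N$, the ball $U(\by,Lu)$ contains at least $cL^3$ machine points, where $c>0$ depends only on $Q$ and $\beta$. By (A2) we can choose $n_0$ so that
\[
J=e^{-41n_0h/3}/|\chi(\by_{n_0})|\le\delta c/270 .
\]
Around each computed point $\hat\bx_{n_0}$ place an open box whose sides are $u/2$ times the moduli of the coordinates of $\by_{n_0}$. For large $N$, the boxes around distinct points are disjoint. By (\ref{back}) they lie in the ellipsoid $\by_{n_0}+A_{0,n_0}U(0,(L+K)u)$, for some $K$ independent of $L$ and $N$. Take $L\ge K$ and compare volumes, using (\ref{det}). The number of distinct points $\hat\bx_{n_0}$ is at most
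\[
8\cdot\tfrac{4\pi}3(2L)^3J\le\delta cL^3 .
\]
Group the initial points into classes according to the value of $\hat\bx_{n_0}$. The number of classes is at most $\delta$ times the number of points.

\emph{Step 2: the errors cancel for at most one point of each class.} Let $\bx\ne\bx^*$ lie in the same class. By (\ref{back}), $|\bx-\bx^*|\le(2K_{n_0}+1)u$. All machine points near $Q$ lie in a lattice $u\beta^i\mathbb Z^3$, with $i$ independent of $N$. So $(\bx-\bx^*)/u$ belongs to a fixed finite set of nonzero rational vectors. By (A1), $|\ell(\bx-\bx^*)|\ge3\epsilon u$ for a fixed $\epsilon>0$.

Choose $n_1\ge n_0$ with $\kappa\sum_{k>n_1}p_k\le\epsilon/4$, and write $\xi=\xi_{n_1}$. The two computed orbits still coincide at step $n_1$, so (\ref{back}) gives
\[
\xi(\bx)-\xi(\bx^*)=\bx^*-\bx+O(u^2).
\]
For large $N$, at most one member of each class can thus have $|\ell(\xi(\bx))|<\epsilon u$. Discard these points. They form at most a fraction $\delta$.

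\emph{Step 3: later errors cannot compensate.} For a remaining $\bx$ and $n\in I$ with $n\ge n_1$, Lemma \ref{lin} gives
\[
E_n(\bx)\ge|A_{0,n}\xi(\bx)|-\kappa uG_n\sum_{k>n_1}p_k-2a\theta\kappa uG_n .
\]
Take $C_1\ge\max(n_1,4/\epsilon)$ so large that $2a\theta\kappa\le\epsilon/4$ on $I$ and that, by (\ref{ell}), the first term is at least $\frac34\epsilon uG_n$ for $n\ge C_1$. Then $E_n(\bx)\ge\epsilon uG_n/4\ge uG_n/C_1$.
\end{proof}

\subsection{Admissible points of the Lorenz equations}

We now verify (A1) and (A2) for the equations (\ref{lorenz}) themselves, without perturbing them.

\begin{lemma}\label{generic}
There is a countable family of orbits with the following property. Let $\by\in D$ be an unstable point on none of them, and let $(\by_n)$ have a limit point off the $z$-axis. Then $\Phi_s(\by)$ is admissible for all but countably many $s\ge0$.
\end{lemma}

\begin{proof}
The matrices $A_{k,n}$ for $\Phi_s(\by)$ are $D\Phi_s(\by_n)A_{k,n}D\Phi_s(\by_k)^{-1}$. Hence $\Phi_s(\by)$ is unstable, and its plane is the kernel of $\ell_s=\ell\circ D\Phi_s(\by)^{-1}$. Since $A_{0,n}X(\by)=X(\by_n)$ is bounded, $\ell_s$ annihilates $X(\Phi_s\by)$.

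Let $m\ne0$ be an integer vector. The analytic function $s\mapsto\ell_s(m)$ has countably many zeros unless it vanishes identically. In the latter case differentiation gives $\ell_s(DX\,m)=0$, and so the polynomial
\[
\Omega_m=\det(X,\ m,\ DX\,m)
\]
vanishes on the orbit of $\by$.

We claim that $\Omega_m\not\equiv0$. Its linear part at $\bq$ is $\det(DX(0)\bq,m,DX(0)m)$. As $DX(0)$ is invertible, this vanishes identically only if $m$ is an eigenvector of $DX(0)$. The cubic part is $m_1x^2(m_2z-m_3y)$, which vanishes only if $m_1=0$ or $m_2=m_3=0$. The only eigenvectors of these two forms are multiples of $(0,0,1)$. For that vector $\Omega_m=\sigma x(y-x)$, and the claim follows.

By analyticity, some irreducible factor $\phi$ of $\Omega_m$ vanishes on the orbit, and then so does $X\cdot\nabla\phi$. By the classification of invariant algebraic surfaces of (\ref{lorenz}) \cite{LZ,SD}, when $\sigma\ne0$ a nonconstant polynomial $\phi$ can divide $X\cdot\nabla\phi$ only if $b\in\{0,1,4,2\sigma,6\sigma-2\}$. Our parameters are not of this kind. So the orbit lies in the algebraic set $\{\phi=X\cdot\nabla\phi=0\}$, which has dimension at most one and contains only countably many orbits. There are countably many pairs $(m,\phi)$. This settles (A1).

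Let $\bq$ be a limit point of $(\by_n)$ off the $z$-axis. Then (A2) holds for $\Phi_s(\by)$ whenever $\chi(\Phi_s\bq)\ne0$. This function of $s$ is analytic. It is not identically zero, because an orbit in a coordinate plane lies on the $z$-axis. Indeed, $x\equiv0$ forces $y\equiv0$. Next, $y\equiv0$ forces $x\equiv0$ or $z\equiv r$, and the latter contradicts the third equation. Finally, $z\equiv0$ forces $xy\equiv0$.
\end{proof}

The next lemma produces unstable points. It is a variant of Ruelle's perturbation theorem for matrix products \cite{Ruelle}.

\begin{lemma}\label{transfer}
Let $\bz\in D$, let $\bv$ be a unit vector, and put
\[
S_n=|Df^n(\bz)\bv|,\qquad P_k=\sup_{n\ge k}\|Df^{n-k}(\bz_k)\|\,S_k/S_n .
\]
Suppose that $\liminf n^{-1}\ln S_n>0$, that the $P_k$ are finite with $k^{-1}\ln P_k\to0$, and that $Df^n(\bz)=o(S_n)$ on some plane. If $\by\in D$ follows $\bz$, then $\by$ is unstable and, for some $c=c(\by)$,
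\begin{equation}\label{comp}
c^{-1}S_n\le G_n(\by)\le cS_n,\qquad B_n(\by)\le c\sum_{k\le n}P_kS_k .
\end{equation}
\end{lemma}

\begin{proof}
Put $\tilde A_{k,n}=Df^{n-k}(\bz_k)$, $\bv_n=\tilde A_{0,n}\bv/S_n$ and $\Theta_j=Df(\by_j)-Df(\bz_j)$. The numbers $\epsilon_j=\Gamma P_{j+1}\|\Theta_j\|$ are summable. Write $s_k=\sum_{j\ge k}\epsilon_j$. We have
\begin{equation}\label{duh}
A_{k,n}=\tilde A_{k,n}+\sum_{j=k}^{n-1}\tilde A_{j+1,n}\Theta_jA_{k,j}.
\end{equation}
Apply this to a unit vector $w$ and multiply by $S_k/S_n$. With $\gamma_j=|A_{k,j}w|S_k/S_j$, the $j$th term of the sum has norm at most $\epsilon_j\gamma_j$. The discrete Gronwall inequality gives
\[
\|A_{k,n}\|\le e^{s_k}P_kS_n/S_k .
\]
For $w=\bv_k$ the leading term has norm one. So $\gamma_n\le e^{s_k}$, and hence $\gamma_n\ge1-s_ke^{s_k}$. Fixing $k$ with $s_k\le\frac14$, we obtain $G_n(\by)\ge S_n/c$. It follows that $p_k=O(P_k/S_k)$, which gives $a<\infty$ and (\ref{comp}).

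For fixed $j$ and $w$, the vector $\tilde A_{j,n}w/S_n$ is a constant multiple of $\bv_n$ plus $o(1)$. Dominated convergence in (\ref{duh}) gives $A_{0,n}w/S_n=\psi(w)\bv_n+o(1)$ for a linear form $\psi$. By (\ref{comp}), $\psi\ne0$, and we take $\Pi(\by)=\ker\psi$.
\end{proof}

For $r=28$ we use the following known facts. The Lorenz attractor is singular hyperbolic, by Tucker's computer-assisted proof \cite{Tucker}. It is the support of an ergodic invariant probability $\mu$ with one positive exponent $\lambda$, one zero exponent and one negative exponent. The time averages of Lebesgue-almost every point of the basin converge to $\mu$. The conditional measures of $\mu$ on the centre-unstable surfaces are absolutely continuous \cite{APPV}, with positive densities \cite{LY}. The strong stable curves are exponentially contracted and transverse to these surfaces, and they form a $C^1$ foliation of a neighbourhood of the attractor \cite{AM}. These facts imply:

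\begin{itemize}
\item[(F)] If $\mu(Z)=1$, then Lebesgue-almost every point of the basin follows a point of $Z$.
\end{itemize}

To see this, replace $Z$ by $\bigcap_{t\in\mathbb Q}\Phi_t(Z)$. Choose a centre-unstable disc in the attractor almost all of whose points lie in $Z$. The stable curves through it fill an open set $O$ with $\mu(O)>0$, and almost every point of $O$ follows a point of $Z$. Almost every point of the basin enters $O$ at some rational time. Since the flow preserves null sets, (F) follows.

\begin{lemma}\label{typical}
Let $r$ and $Q$ be as in Theorem \ref{main}. Almost every $\by\in Q$ is admissible and satisfies $(nh)^{-1}\ln G_n(\by)\to\lambda$. Moreover, with $\tau_R(\by)=\min\{n:G_n(\by)\ge R\}$,
\begin{equation}\label{tight}
\lim_{H\to\infty}\ \sup_{R>1}\ \mathrm{Leb}\{\by\in Q:B_{\tau_R(\by)}(\by)>HR\}=0 .
\end{equation}
\end{lemma}

\begin{proof}
For $\mu$-almost every $\bz$, let $\bv(\bz)$ be a unit vector in the expanding Oseledets direction. Put $S_n(\bz)=|Df^n(\bz)\bv(\bz)|$ and $P(\bz)=\sup_nG_n(\bz)/S_n(\bz)$. By Oseledets' theorem $P$ is finite. We have $S_{k+j}(\bz)=S_k(\bz)S_j(\bz_k)$, and so $P_k=P(\bz_k)$. Also $|\ln P\circ f-\ln P|\le2\ln\Gamma$. By Birkhoff's theorem $k^{-1}\ln P(\bz_k)$ converges as $k\to\pm\infty$, and by recurrence the limits are zero. Thus Lemma \ref{transfer} applies to almost every $\bz$.

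Almost every $\bz$ is recurrent and lies off the $z$-axis. By (F), almost every $\by\in Q$ is therefore unstable, has exponent $\lambda$, and satisfies the hypotheses of Lemma \ref{generic}. Those among them that are not admissible form a measurable set meeting each orbit in a countable set. By Fubini's theorem this set is null.

To prove (\ref{tight}), put
\[
W(\bq)=\sum_{j\ge0}\frac{P(f^{-j}\bq)}{S_j(f^{-j}\bq)} .
\]
The series converges $\mu$-almost everywhere, and
\begin{equation}\label{W}
\sum_{k\le n}P(\bz_k)S_k(\bz)\le S_n(\bz)W(\bz_n).
\end{equation}
Let $n_R(\bz)$ be the first $n$ with $S_n(\bz)\ge R$. At that time $S_n(\bz)<\Gamma R$. Let $Z_J$ be the set where $S_j\ge\Gamma$ for all $j\ge J$. Then $\mu(Z_J)\to1$ as $J\to\infty$.

A point $\bq$ lies in $f^n(Z_J\cap\{n_R=n\})$ for at most $J$ values of $n$. Indeed, if $n<n'$ are two such values, then
\[
S_{n'-n}(f^{-n'}\bq)=S_{n'}(f^{-n'}\bq)/S_n(f^{-n}\bq)<\Gamma,
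\]
which forces $n'-n<J$. The invariance of $\mu$ now gives
\[
\mu\{\bz:W(f^{n_R(\bz)}\bz)>H\}\le1-\mu(Z_J)+J\,\mu\{W>H\}.
\]
So the left side tends to zero as $H\to\infty$, uniformly in $R$.

Suppose that (\ref{tight}) fails. Then there are $H_i\to\infty$ and $R_i>1$ such that the sets $Y_i=\{\by\in Q:B_{\tau_{R_i}}>H_i^3R_i\}$ have measure bounded below. Write $m_i=n_{H_iR_i}(\bz)$. After passing to a subsequence, the Borel--Cantelli lemma gives $W(\bz_{m_i})\le H_i$ for all large $i$, for $\mu$-almost every $\bz$. By (F), almost every $\by\in Q$ follows such a $\bz$. For large $i$, (\ref{comp}) and (\ref{W}) then give $\tau_{R_i}(\by)\le m_i$ and $B_{m_i}(\by)\le c\Gamma H_i^2R_i$. So almost every $\by$ lies in only finitely many $Y_i$, which is a contradiction.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{typical} and Egorov's theorem, there is $Y\subset Q$ of outer measure at least $(1-\delta)\mathrm{Leb}(Q)$ with two properties. Proposition \ref{local} holds on $Y$ with common values of $L,C_1,N_0$, and $(nh)^{-1}\ln G_n\to\lambda$ uniformly on $Y$. Choose $H$ so that the measure in (\ref{tight}) is at most $\delta\,\mathrm{Leb}(Q)$ for all $R$. Put $C=2C_1\max(H,1)$ and $R=2/(Cu)$.

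Let $\by\in Y$ satisfy $B_{\tau_R}(\by)\le HR$. Then $uB_{\tau_R}(\by)\le1/C_1$, so the proposition applies to all $n\le\tau_R(\by)$. By (a), every $\bx\in\F_N\cap U(\by,Lu)$ has $\tau\le\tau_R(\by)$, and
\begin{equation}\label{upper}
E_n(\bx)\le CuG_n(\bx),\qquad E_n'(\bx)\le C\beta^{-k}uG_n(\bx)\qquad(n\le\tau).
\end{equation}
By (b), all but a fraction $\delta$ of these points satisfy (\ref{two}).

For such a point and large $N$ we have $\tau\ge C$, since $G_n\le\Gamma^n$. Hence $E_\tau\ge C^{-2}\ge\eta$. At the first $n$ with $E_n\ge\eta$ we therefore have $\eta/C\le uG_n(\bx)\le\Gamma/C$. Thus $\ln G_n(\by)=N\ln\beta+O(1)$, and uniform convergence gives (\ref{Tc}).

Call $\bx\in\F_N\cap Q$ bad if (\ref{two}), (\ref{Tc}) or (\ref{upper}) fails. Every ball $U(\by,Lu)$ with $\by\in Q$ contains at most $cL^3$ machine points, where $c$ depends only on $Q$ and $\beta$. Outside a set of $\by$ of measure at most $2\delta\,\mathrm{Leb}(Q)$, the ball contains at most $\delta cL^3$ bad points. Integrate the number of bad points over $\by\in Q$. At least one eighth of each ball $U(\bx,Lu)$ lies in $Q$, so
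\[
\#\{\text{bad points}\}\cdot\tfrac\pi6(Lu)^3\le3\delta cL^3\,\mathrm{Leb}(Q).
\]
The number of points in $\F_N\cap Q$ is comparable to $u^{-3}$. So the bad fraction is at most $c'\delta$, with $c'\ge1$ depending only on $Q$ and $\beta$. It remains to replace $\delta$ by $\delta/c'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transient}]
We may assume $\epsilon<1$. For $\bz\in\Lambda$ take $\bv$ in the unstable bundle. By hyperbolicity the $P_k$ are bounded and $\sum_{k\le n}S_k=O(S_n)$. By Lemma \ref{transfer}, every $\by\in W^s\cap Q$ is unstable, with $B_n\le c(\by)G_n$. The set $\Lambda$ misses the $z$-axis, since otherwise it would contain the origin. So Lemma \ref{generic} applies.

The set $W^s$ is invariant and a countable union of compact sets. In a flow box it is the product of a transverse set and an interval. Choose a flow box inside $Q$ in which the transverse set has dimension greater than $d-1-\epsilon/2$. Take the product of a Frostman measure \cite{Mattila} on that set with length. This gives a probability $\nu$ on $W^s\cap Q$ with
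\[
\nu(U(\by,\rho))\le c\rho^{d-\epsilon/2}.
\]
Single orbits are $\nu$-null. By Lemma \ref{generic} and Fubini's theorem, $\nu$-almost every point is admissible.

Hence there is a set $Y$ of positive outer $\nu$-measure, at positive distance from $\partial Q$, on which Proposition \ref{local} holds with $\delta=\frac12$ and common $L,C_1,N_0$, and on which $B_n\le C_1G_n$. A maximal $2Lu$-separated subset of $Y$ has at least $c'u^{-d+\epsilon/2}$ points. The balls $U(\by,Lu)$ around them are disjoint and lie in $Q$.

For each such $\by$ let $n$ be the largest element of $I$. It exists by (\ref{GB}). Then
\[
1/C_1<uB_{n+1}\le C_1\Gamma uG_n,
\]
and in particular $n\ge C_1$ for large $N$. By (b), the ball contains a machine point with $E_n\ge\eta:=1/(\Gamma C_1^3)$. Division by $\#(\F_N\cap Q)=O(u^{-3})$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{verify}]
Take a point $\bx$ that is not bad in the proof of Theorem \ref{main}. Choose $k_0$ with $C^2\beta^{-k_0}\le\frac12$. For $C\le n\le\tau$, estimates (\ref{two}) and (\ref{upper}) give
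\[
E_n'\le C^2\beta^{-k}E_n\le\tfrac12E_n .
\]
Hence $\Delta_n\ge E_n/2$ and $E_n'\le2C^2\beta^{-k}\Delta_n$. For $n<C$ we have $E_n'\le C\Gamma^C\beta^{-k}u$. The required bound on $E_n'$ therefore holds for all $n\le\tau$.

At time $\tau$ we have $\Delta_\tau\ge1/(2C^2)$. With $\eta_0=1/(4C^2)$, the condition $\max_{j\le n}\Delta_j\le\eta_0$ thus forces $n<\tau$. Finally, $|E_n-\Delta_n|\le E_n'$ by the triangle inequality.
\end{proof}

\section{Concluding remarks and discussions}

On the Lorenz attractor, the two conclusions that Qin and Liao \cite{QL} drew from experiments now hold as theorems for most initial data. Among schemes accurate to working precision, no choice of order, summation or rounding improves the typical error by more than a constant factor. This includes the exact flow followed by a single rounding per step. The slope $\ln\beta/\lambda$ in (\ref{Tc}) is the one observed in \cite{Liao} and predicted in \cite{WL}. Verification by a second run works because of the same lower bound: the error of the first run cannot be small enough to be masked by that of the second.

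The exponent $3-d$ in Theorem \ref{transient} has the form of the uncertainty exponent of Grebogi et al.\ \cite{GMOY}. They introduced it for uncertain initial data, whereas here the data are exact. The theorem holds for every hyperbolic saddle set at every $r>1$. That a chaotic saddle exists at $r=23$ is supported by \cite{KY} and is not proved here. The theorem concerns the trajectory, and does not assert that the final fixed point is wrong.

The results have three further limits. They are asymptotic in $N$ and their constants are not explicit, so they give no numerical bound for double precision. They concern most initial data, so certifying one given point, such as $(5,5,10)$, still calls for validated integration as in \cite{Tucker}. Lastly, they assume a fixed step and a local error comparable to the last stored digit.

The counting argument relies on volume contraction. It would be of interest to know whether Theorems \ref{main} and \ref{verify} have analogues for Hamiltonian systems such as the three-body problem.

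\begin{thebibliography}{99}
\bibitem{Poincare} H. Poincar\'e, Sur le probl\`eme des trois corps et les \'equations de la dynamique, Acta Math. 13 (1890) 1--270.
\bibitem{Lorenz} E. N. Lorenz, Deterministic nonperiodic flow, J. Atmos. Sci. 20 (1963) 130--141.
\bibitem{Tucker} W. Tucker, A rigorous ODE solver and Smale's 14th problem, Found. Comput. Math. 2 (2002) 53--117.
\bibitem{KY} J. L. Kaplan, J. A. Yorke, Preturbulence: a regime observed in a fluid flow model of Lorenz, Commun. Math. Phys. 67 (1979) 93--108.
\bibitem{Liao} S. Liao, On the reliability of computed chaotic solutions of non-linear differential equations, Tellus A 61 (2009) 550--564.
\bibitem{LW} S. Liao, P. Wang, On the mathematically reliable long-term simulation of chaos of Lorenz equation in the interval [0,10000], arXiv:1305.4222.
\bibitem{Hristov} I. Hristov et al., On the efficient parallel computing of long term reliable trajectories for the Lorenz system, arXiv:2101.06682.
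\bibitem{QL2} S. Qin, S. Liao, A self-adaptive algorithm of the clean numerical simulation (CNS) for chaos, arXiv:2302.01284.
\bibitem{QL} S. Qin, S. Liao, Influence of round-off errors on the reliability of numerical simulations of chaotic dynamic systems, arXiv:1707.04720.
\bibitem{KL} B. Kehlet, A. Logg, A posteriori error analysis of round-off errors in the numerical solution of ordinary differential equations, arXiv:1504.06765.
\bibitem{WL} P. Wang, J. Li, On the relation between reliable computation time, float-point precision and the Lyapunov exponent in chaotic systems, arXiv:1410.4919.
\bibitem{LZC} J. Li, Q. Zeng, J. Chou, Computational uncertainty principle in nonlinear ordinary differential equations II, Sci. China Ser. E 44 (2001) 55--74.
\bibitem{Lanford} O. E. Lanford III, Informal remarks on the orbit structure of discrete approximations to chaotic maps, Experiment. Math. 7 (1998) 317--324.
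\bibitem{Vlad} I. G. Vladimirov, Quantized linear systems on integer lattices: a frequency-based approach, arXiv preprint, 2015.
\bibitem{Gui} P.-A. Guih\'eneuf, Degree of recurrence of generic diffeomorphisms, arXiv:1510.00723.
\bibitem{GM} P.-A. Guih\'eneuf, M. Monge, Cram\'er distance and discretizations of circle expanding maps I: theory, arXiv:2206.07991.
\bibitem{AC} R. Ah-Weng, P. V. Coveney, On the statistical reliability of chaotic simulations at reduced precision, arXiv:2611.15344.
\bibitem{Rump} S. M. Rump, Algorithms for verified inclusions: theory and practice, in: Reliability in Computing, Academic Press, 1988, 109--126.
\bibitem{NM} E. G. Nepomuceno, S. A. M. Martins, A lower bound error for free-run simulation of the polynomial NARMAX, Syst. Sci. Control Eng. 4 (2016) 50--58.
\bibitem{LZ} J. Llibre, X. Zhang, Invariant algebraic surfaces of the Lorenz system, J. Math. Phys. 43 (2002) 1622--1645.
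\bibitem{SD} P. Swinnerton-Dyer, The invariant algebraic surfaces of the Lorenz system, Math. Proc. Cambridge Philos. Soc. 132 (2002) 385--393.
\bibitem{Ruelle} D. Ruelle, Ergodic theory of differentiable dynamical systems, Publ. Math. IH\'ES 50 (1979) 27--58.
\bibitem{APPV} V. Ara\'ujo, M. J. Pacifico, E. R. Pujals, M. Viana, Singular-hyperbolic attractors are chaotic, Trans. Amer. Math. Soc. 361 (2009) 2431--2485.
\bibitem{LY} F. Ledrappier, L.-S. Young, The metric entropy of diffeomorphisms I, Ann. of Math. 122 (1985) 509--539.
\bibitem{AM} V. Ara\'ujo, I. Melbourne, Existence and smoothness of the stable foliation for sectional hyperbolic attractors, Bull. London Math. Soc. 49 (2017) 351--367.
\bibitem{Mattila} P. Mattila, Geometry of Sets and Measures in Euclidean Spaces, Cambridge University Press, 1995, Chapter 8.
\bibitem{GMOY} C. Grebogi, S. W. McDonald, E. Ott, J. A. Yorke, Final state sensitivity: an obstruction to predictability, Phys. Lett. A 99 (1983) 415--418.
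\end{thebibliography}

\end{document}
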